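# Optimal relative calibration of two gravitational-wave detectors using nearly circularly polarized events

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a method to measure the relative amplitude, phase and timing calibration of two separated gravitational-wave detectors from a population of compact binary events. It needs no injections, electromagnetic counterparts or third detector. For a circularly polarized signal, the complex amplitude ratio between the detectors fixes the time of flight up to eight choices, and isotropically oriented binaries accumulate near this relation. For $N$ events with signal-to-noise ratio (SNR) of order $\rho$, we prove that an explicit estimator recovers all three parameters with errors of order $N^{-1/2}\rho^{-3/4}$. This holds for large $\rho$ and $\rho^{1/2}\ln\rho\ll N\ll\rho^{5/2}$. We also prove that no analysis of the strain data reaches a better order, even with a known population. Any method restricted to SNRs and times of flight, such as the one applied to LIGO and Virgo data by Alléné et al, is worse by a power of $\rho$. The results are analytical and concern dominant-mode signals in Gaussian noise. No new constraint from data is reported.

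## 1. Introduction

Instrumental references calibrate gravitational-wave (GW) detectors to a few percent [1, 2]. Astrophysical signals provide an independent check, whose value grows as the signals become louder.

Pitkin et al [3] proposed to check the amplitude scale using events with electromagnetic counterparts. Essick and Holz [4] constrained the relative response of the LIGO detectors to about $20\%$ and $15^\circ$ with GW170817. Physical calibration models were included in source inference in [5, 6], and the loud events GW240925 and GW250207 have recently given informative measurements [7]. Null streams offer another route [8, 9], but they require at least three interferometers.

With only two detectors, a constant amplitude error, a constant phase error and a time offset can all be absorbed into the position and orientation of a dominant-mode source. These three parameters must therefore be inferred from the distribution of the sources. Alléné et al [10] did so for the amplitude, by comparing the SNR ratios, times of flight and event counts of the third observing run (O3) with injections. They obtained $3.5\%$ between the LIGO detectors and about $10\%$ between Livingston and Virgo. From the mean time of flight between the LIGO sites, they expected only $0.8$ ms on timing and $0.5$ rad on phase.

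In this paper, we construct an estimator of all three parameters and determine the best order of precision available to two detectors. This concerns periods when only two instruments are sensitive, and designs such as the Einstein Telescope with two L-shaped detectors [11].

Several ingredients are known. Fairhurst [12] showed that most detected binaries look circularly polarized, and used this for sky localization. The singularity of the isotropic distribution in circular-polarization amplitudes was described by Whelan et al [13]. Searches already use the consistency of amplitude, phase and time [14]. It is also classical that singular densities allow unusually accurate location estimates [15]. To our knowledge, the estimator, the exponent $3/4$ and the two lower bounds below are new.

The method is described in section 2 and validated analytically in section 3. Section 4 gives the limits on precision and compares the method with earlier ones.

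## 2. Method

### 2.1. Impact of calibration errors

We consider two L-shaped detectors A and B, in the long-wavelength approximation, separated by a light travel time $T>0$. Taking B as the reference, the data are
$$
d_A=e^{\gamma-2\pi ift}\,a_Au(f)e^{-2\pi ift_A}+n_A,\qquad d_B=a_Bu(f)e^{-2\pi ift_B}+n_B. \tag{1}
$$
Here $u$ is the normalized dominant-mode waveform of a non-precessing binary, $a_I$ are complex amplitudes and $t_I$ are arrival times. The noises are independent, stationary and Gaussian, with the spectra measured in the calibrated data.

We write $\gamma=\ln C+i\Phi$, with $C$ the relative scale and $\Phi$ the relative phase error, and $t$ is the timing error. The vector $\theta=(\gamma,t)\in\mathbb R^3$ has its true value $\theta_*$ in the interior of a compact set $\Theta$ on which $|\Phi|<\pi/2$.

For each event we define
$$
w=a_A/a_B,\qquad \ell=\ln w \pmod{2\pi i},\qquad \tau=t_A-t_B,\qquad x=(\ell,\tau).
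$$
A calibration error translates $x$ into $x+\theta_*$. The method of [10] uses $\operatorname{Re}\ell$ and $\tau$. We also keep the phase difference $\operatorname{Im}\ell$.

### 2.2. Using circularly polarized signals

Let the propagation direction $\Omega$ have polar angles $(\vartheta,\varphi)$ about the baseline, so that $\tau=T\cos\vartheta$. The complex antenna pattern of a detector with tensor $D_I$ is
$$
F_I=F_{+,I}+iF_{\times,I}=D_I^{jk}m_jm_k,\qquad m=e_\vartheta+ie_\varphi .
$$
It satisfies $|F_I|\le1$, and it vanishes in the four directions along the bisectors of the arms. Our only geometrical assumption is that A and B share no such blind direction.

A binary with overall amplitude $\mathcal A$ and inclination $\iota$ gives
$$
a_I=A_1F_I+A_2\bar F_I,\qquad |A_1|=\mathcal A\cos^4(\iota/2),\qquad |A_2|=\mathcal A\sin^4(\iota/2). \tag{2}
$$
We set $\zeta=A_2/A_1$ and $\mu=\min(|\zeta|,1/|\zeta|)$. Circular polarization corresponds to $\mu=0$.

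In the stereographic coordinate $z=e^{i\varphi}\tan(\vartheta/2)$, the vector $m$ is proportional to $(1-z^2,\ i(1+z^2),\ -2z)$. As in the usual spinor description of a spin-2 tensor, each $F_I$ is then a quartic in $z$ times a common factor. Therefore
$$
w_0=F_A/F_B
$$
is a rational function of $z$ of degree four, with four distinct zeros and four distinct poles. It satisfies $w_0(-\Omega)=\overline{w_0(\Omega)}$.

A circularly polarized signal has $w=w_0(\Omega)$ or $w=\overline{w_0(\Omega)}$, according to its helicity. We call the corresponding points $x_\pm(\Omega)$. Let $\Lambda_1(\ell),\dots,\Lambda_4(\ell)$ be the local holomorphic solutions for $\lambda=\ln z$ of $w_0=e^\ell$. The points $x_\pm$ obey the *closure relation*
$$
r(\tau)\equiv\tfrac12\ln\frac{T-\tau}{T+\tau}=\pm\operatorname{Re}\Lambda_j(\ell)\quad\text{for some }j. \tag{3}
$$
This defines a surface with eight sheets in the three-dimensional space of $x$. The surface depends only on the geometry of the detectors, and a calibration error displaces it rigidly.

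### 2.3. Distribution of the events

We consider $N$ independent sources, isotropic in direction and orientation. The phases of $A_1$ and $A_2$ are then independent and uniform, and $\cos^2(\iota/2)$ is uniform on $[0,1]$. It follows that
$$
\Pr(|\zeta|\le\epsilon)=\frac{\sqrt\epsilon}{1+\sqrt\epsilon},\qquad \Pr(\mu\le\epsilon)\le2\sqrt\epsilon. \tag{4}
$$
A fraction of order $\rho^{-1/2}$ of the events thus satisfies (3) to within a measurement error of order $1/\rho$. This suggests the precision $N^{-1/2}\rho^{-3/4}$ proved below.

Such events are common. In an SNR-limited catalogue uniform in Euclidean volume, at least $81\%$ of the events have $\mu\le0.1$ and at least $46\%$ have $\mu\le0.01$ (appendix C).

We write $\mathcal A=\rho e^s$, so that $\rho$ sets the typical SNR. The symbol $\omega$ collects the intrinsic parameters and the noise spectra. The law of $(\omega,s)$ is fixed and is independent of direction and orientation. We require only that $\mathbb E\,e^{2s}<\infty$, and that the density $q(s)$ of $s$ given $\omega$ has a logarithm that is Lipschitz, uniformly in $\omega$. This allows the tail $q\propto e^{-3s}$ of sources uniform in volume. The estimator does not use this law.

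Each event is fitted by maximum likelihood, with common intrinsic parameters and with a free complex amplitude and arrival time in each detector. Let $b=\ln(|a_B|/\rho)$. For the regular waveform families specified in appendix A, the fitted values are
$$
(\hat b,\hat x)=(b,\,x+\theta_*)+\eta/\rho+O(\mathcal N/\rho^2),\qquad |\eta|\lesssim\mathcal N. \tag{5}
$$
Here $\mathcal N=1+\|n\|^2$, with $\|\cdot\|$ the noise-weighted norm, is independent of the source and has all moments. The vector $\eta$ is centred and Gaussian, and its covariance depends on the source only through $(\omega,b,\ell)$.

Throughout, $\lesssim$ hides constants independent of $N$ and $\rho$, and $\langle\cdot\rangle$ is the sky average.

### 2.4. Relative calibration using the closure relation

We work on pieces of the surface that avoid its self-intersections. A *patch* is a product $O=U\times I$ of a closed disc in $\ell$ and a closed interval in $(-T,T)$, with two properties:

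- On $U$, $e^\ell$ is not real, is not a critical value of $w_0$, and is not a value of $w_0$ on the baseline axis.
- One sheet $r(\tau)=\operatorname{Re}\Lambda(\ell)$, with $\Lambda=\pm\Lambda_j$, lies over $U$ in the interior of $I$. Every other sheet either coincides with it over $U$ or misses $O$.

The difference between two sheets, in the coordinate $r$, is harmonic in $\ell$. It therefore vanishes identically or almost nowhere, so almost every point of the surface is interior to a patch. On a patch, the closure residual is
$$
G(x)=r(\tau)-\operatorname{Re}\Lambda(\ell).
$$

Choose finitely many disjoint patches. Choose also a smooth weight $W(b,x)\ge0$, compactly supported in $b$ and in the interiors of the patches, that does not vanish identically on the surface. With $K(y)=e^{-y^2/2\beta^2}$ for a fixed $\beta>0$, the estimator is
$$
\hat\theta=\operatorname*{arg\,max}_{\theta\in\Theta}M_N(\theta),\qquad
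M_N(\theta)=\frac1N\sum_{i=1}^NW(\hat b_i,\hat x_i-\theta)\,K\big(\rho\,G(\hat x_i-\theta)\big). \tag{6}
$$
It slides the surface until it passes through as many events as possible. The inclinations need not be known. Only events with measured SNR of order $\rho$ in both detectors contribute. If the search is complete for those events, no selection function is needed.

## 3. Validation

We first state the accuracy of (6). On the surface, let $g=\nabla G$, and let $\sigma^2$ be the variance of $g\cdot\eta$, using the $x$ components of $\eta$. Define a measure $\nu$ by
$$
\int Y\,d\nu=\frac{\mathrm B(\frac14,\frac12)}{4\pi}\sum_\pm\mathbb E\,\frac{Y\big(\omega,\ s+\ln|F_B|,\ x_\pm(\Omega)\big)}{\sqrt{2\,|\Lambda'\sin\arg w_0|}}. \tag{7}
$$
Here $\mathrm B$ is the beta function, the expectation is over $(\omega,s,\Omega)$, and points outside the patches are omitted. Let
$$
\mathsf J=\frac{\Gamma(\frac14)}{2^{3/4}}\int\frac{\beta\,W\,gg^{\mathsf T}}{(\beta^2+\sigma^2)^{5/4}}\,d\nu,\qquad
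\mathsf V=\frac{\Gamma(\frac14)}{4}\int\frac{(\beta^2+4\sigma^2)\,W^2gg^{\mathsf T}}{\beta\,(\beta^2+2\sigma^2)^{5/4}}\,d\nu. \tag{8}
$$

**Theorem 1.** *Let $\rho\to\infty$ and $N/(\rho^{1/2}\ln\rho)\to\infty$. Then*
$$
\hat\theta-\theta_*=O_P\big(N^{-1/2}\rho^{-3/4}+\rho^{-2}\big).
$$
*If also $N\rho^{-5/2}\to0$, then $N^{1/2}\rho^{3/4}(\hat\theta-\theta_*)$ converges in distribution to a centred Gaussian with covariance $\mathsf J^{-1}\mathsf V\mathsf J^{-1}$.*

The proof needs two lemmas.

### 3.1. Uniqueness of the calibration

**Lemma 1.** *Let $\delta=(\gamma,t)\neq0$ and fix a patch.*

*(i) The function $g\cdot\delta$ is nonzero almost everywhere on the sheet.*

*(ii) If $|\operatorname{Im}\gamma|<\pi$, then $G(x_\pm(\Omega)-\delta)\ne0$ for almost every $\Omega$ such that $x_\pm(\Omega)-\delta$ lies in the patch.*

*Proof.* Both functions are real-analytic, so it suffices to show that they cannot vanish on an open set.

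(i) On the sheet,
$$
g\cdot\delta=-\operatorname{Re}(\gamma\Lambda')-(t/T)\cosh^2(\operatorname{Re}\Lambda).
$$
Suppose that this vanishes. The first term is harmonic in $\ell$, while $\cosh^2(\operatorname{Re}\Lambda)$ has a positive Laplacian, so $t=0$. Then $\gamma\Lambda'$ has zero real part and is constant, which makes $zw_0'/w_0$ constant. This is impossible, because $w_0$ has zeros away from $z=0,\infty$.

(ii) Vanishing on an open set means that two sheets $\Lambda$ and $\tilde\Lambda$ satisfy
$$
\operatorname{Re}\tilde\Lambda(\ell+\gamma)=\Xi(\operatorname{Re}\Lambda(\ell)),\qquad \Xi(y)=\operatorname{artanh}(\tanh y-t/T).
$$
Taking the Laplacian gives $\Xi''=0$ on an interval. Since $\Xi'=(1-\tanh^2y)/[1-(\tanh y-t/T)^2]$, this forces $t=0$.

Then $\tilde\Lambda(\ell+\gamma)-\Lambda(\ell)$ is an imaginary constant. Hence, for some real $\alpha$ and one sign,
$$
w_0(e^{i\alpha}z^{\pm1})=e^\gamma w_0(z)
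$$
on an open set, and therefore everywhere. The map $z\mapsto e^{i\alpha}z^{\pm1}$ is a rotation of the sky. It permutes the zeros of $w_0$ and permutes its poles, so it preserves the pair of bisector axes of each detector. It thus sends each $D_I$ to $\pm D_I$, and $w_0$ to $\pm w_0$. We conclude that $e^\gamma=\pm1$, hence $\gamma=0$, a contradiction. ∎

Part (i) also shows that $\mathsf J$ and $\mathsf V$ are positive definite.

### 3.2. Distribution of the residual

Define
$$
\Delta=\operatorname{Im}(F_A\bar F_B),\qquad P=F_A-wF_B,\qquad \tilde P=\bar F_A-w\bar F_B,\qquad S=\big(|P|^{1/2}+|\tilde P|^{1/2}\big)^2 .
$$
Equation (2) gives $\zeta=-P/\tilde P$, $|d\zeta/dw|=2|\Delta|/|\tilde P|^2$ and $|a_B|=2|\Delta|\mathcal A/S$. By (4), $\zeta$ has the density $|\zeta|^{-3/2}(1+|\zeta|^{1/2})^{-2}/4\pi$ in the plane. Therefore
$$
p(w|\Omega)=\frac{\Delta^2}{\pi|P\tilde P|^{3/2}S}\ \le\ \frac{|\Delta|^{-1/2}}{\pi\,\operatorname{dist}(w,\{w_0,\bar w_0\})^{3/2}}. \tag{9}
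$$
The inequality uses $\min(|P|,|\tilde P|)=|F_B|\operatorname{dist}(w,\{w_0,\bar w_0\})$ and $S\ge\max(|P|,|\tilde P|)\ge|\Delta|/|F_B|$. Appendix B shows that $\langle|\Delta|^{-1/2}\rangle<\infty$.

**Lemma 2.** *Fix a patch and a bounded range of $b$, and put $R=G(x)$. Let $p(R)$ be the joint density of $(b,\ell,R)$ given $\omega$. Uniformly in $(\omega,b,\ell)$,*
$$
p(R)\lesssim|R|^{-1/2},\qquad |p(R)-p(-R)|\lesssim|R|^{1/2}\ \text{ for small }|R|.
$$
*As $R\to0$, $|R|^{1/2}p(R)$ tends to the density of $\nu$ in $(b,\ell)$ given $\omega$.*

*Proof.* The density of $(b,\ell,\lambda)$ is
$$
\frac{|w|^2\operatorname{sech}^2(\operatorname{Re}\lambda)}{4\pi^2\,|P\tilde P|^{3/2}}\cdot\frac{\Delta^2}{S}\,q\Big(b+\ln\frac{S}{2|\Delta|}\Big). \tag{10}
$$
For non-real $w$, $P$ and $\tilde P$ have no common zero, so $S$ is bounded below on the patch. The assumption on $\ln q$ makes $q$ and $q'$ bounded. The second factor in (10) is therefore Lipschitz in $\Delta$ and $S$, including at $\Delta=0$.

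At fixed $\ell$, the zeros $\lambda_*$ of $P\tilde P$ with $\tau\in I$ are simple and all lie on the ring $R=0$. Near one of them, write $\lambda-\lambda_*=R+iR'$ and $\xi=|R+iR'|$. The vanishing factor has modulus $\xi$ times a smooth positive function. Thus (10) equals $\xi^{-3/2}k(\lambda,\sqrt\xi)$, with $k$ bounded and Lipschitz in both arguments.

The reflection $R\to-R$ preserves $\xi$, so it changes this density by $O(|R|\xi^{-3/2})$. Away from the zeros the density is Lipschitz. The two bounds and the existence of the limit follow by integrating over the azimuth, with
$$
\int\xi^{-3/2}dR'=\mathrm B(\tfrac14,\tfrac12)|R|^{-1/2}.
$$
To identify the limit, note that at a zero of $P$ we have
$$
|P|\simeq\xi|F_Bw/\Lambda'|,\qquad S=|\tilde P|=2|\Delta/F_B|,\qquad |\Delta|=|F_B|^2|w\sin\arg w|,
$$
and likewise at a zero of $\tilde P$. Substituting in (10) and using $d\Omega=\operatorname{sech}^2(\operatorname{Re}\Lambda)|\Lambda'|^2d^2\ell$ gives (7). ∎

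### 3.3. Proof of theorem 1

Let $Y(b,x)$ be smooth with support in that of $W$, and let $\Psi$ be a Schwartz function. We study
$$
E(\theta)=\mathbb E\big[Y(\hat b,\hat x-\theta)\,\Psi(\rho G(\hat x-\theta))\big].
$$
The means and covariances of $M_N$ and its derivatives are built from such terms. We discard the event $\mathcal N>\rho^{1/4}$, whose probability decays faster than any power of $\rho$. We use repeatedly the bound
$$
|\Psi(y+y')|+|\Psi'(y+y')|\lesssim(1+|y'|)^3(1+|y|)^{-3}. \tag{11}
$$

*Step 1: a bound on all of $\Theta$.* Put $\delta=\theta-\theta_*$. By (5) and (11), $|E(\theta)|$ is bounded by a constant times the mean of $(1+\rho|G(x-\delta)|)^{-3}$. This mean is restricted to $x-\delta$ in a fixed compact subset of the interior of the patches.

Condition on $\Omega$, which fixes $\tau$, and apply (9). Use as coordinate for $w$ the value of $\Lambda$ at the shifted point. Its real part is $-G$ up to a constant.

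If $x_\pm(\Omega)-\delta$ lies in the patch, integrating the corresponding singularity over the imaginary part gives at most a constant times $|G-G_\pm|^{-1/2}$, where $G_\pm=G(x_\pm(\Omega)-\delta)$. Otherwise the distance in (9) is bounded below, and the contribution is $O(|\Delta|^{-1/2}/\rho)$. Integrating over $G$ gives
$$
\rho^{1/2}|E(\theta)|\lesssim\rho^{-1/2}+\sum_\pm\Big\langle|\Delta|^{-1/2}(1+\rho|G_\pm|)^{-1/2}\Big\rangle, \tag{12}
$$
with points outside the patches omitted. In particular, $E(\theta)=O(\rho^{-1/2})$ uniformly.

The right side of (12) tends to zero whenever $\rho|\delta|\to\infty$. To see this, pass to a subsequence along which $\delta$ and $\delta/|\delta|$ converge.

- If the limit of $\delta$ is nonzero, lemma 1(ii) gives $\rho|G_\pm|\to\infty$ almost everywhere.
- If it is zero, then $G_\pm=-g\cdot\delta+O(|\delta|^2)$, and lemma 1(i) gives the same conclusion.

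Dominated convergence applies in both cases.

*Step 2: near the true value.* Let $\theta=\theta_*+v/\rho$, with $v$ bounded. Write $Y_0$ and $g$ for the values of $Y$ and $\nabla G$ at the point of the sheet with the same $(b,\ell)$ as the source. By (5),
$$
Y(\hat b,\hat x-\theta)=Y_0+O(|R|+\mathcal N/\rho),
$$
$$
\rho G(\hat x-\theta)=\rho R+g\cdot(\eta-v)+O(\mathcal N|R|+\mathcal N^2/\rho).
$$
By (11), dropping the remainders changes the integrand by $O(\mathcal N^5\rho^{-1}(1+\rho|R|)^{-2})$. By lemma 2, the mean of this is $O(\rho^{-3/2})$. Let $\Psi_\sigma$ be $\Psi$ convolved with a centred Gaussian of variance $\sigma^2$. We obtain
$$
E(\theta)=\mathbb E\big[Y_0\,\Psi_\sigma(\rho R-g\cdot v)\big]+O(\rho^{-3/2}).
$$
Since $\sigma$ does not depend on $R$, lemma 2 now gives, uniformly for bounded $v$,
$$
\rho^{1/2}E(\theta)\to\int d\nu\,Y\int|y|^{-1/2}\Psi_\sigma(y-g\cdot v)\,dy. \tag{13}
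$$
If $\Psi$ is odd and $v=0$, only $p(R)-p(-R)$ contributes, and lemma 2 gives the stronger bound
$$
E(\theta_*)=O(\rho^{-3/2}). \tag{14}
$$

*Step 3: locating the maximum.* The summands of $M_N$ and of $\rho^{-2}\nabla^2M_N$ are bounded and are $O(\rho)$-Lipschitz in $\theta$. Their variances are $O(\rho^{-1/2})$ by step 1. Bernstein's inequality on a grid of spacing $\rho^{-2}$ shows that both averages differ from their means, uniformly on $\Theta$, by
$$
O_P\Big(\sqrt{\rho^{-1/2}\ln\rho/N}+\ln\rho/N+1/\rho\Big)=o_P(\rho^{-1/2}).
$$

For $Y=W$ and $\Psi=K$, the inner integral in (13) is a convolution of two even functions that decrease strictly away from zero. It is therefore largest exactly when $g\cdot v=0$. By lemma 1(i), the limit (13) has a unique positive maximum, at $v=0$. By step 1, $\rho^{1/2}\mathbb EM_N\to0$ when $|v|\to\infty$. Hence $\rho(\hat\theta-\theta_*)\to0$ in probability.

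*Step 4: the error.* By (13) and step 3, $\rho^{-3/2}\nabla^2M_N\to-\mathsf J$ uniformly on the segment from $\theta_*$ to $\hat\theta$.

The summands of $\nabla M_N(\theta_*)$ are $-\rho WK'\nabla G-K\nabla W$. By (12) and (14), their mean is $O(\rho^{-1/2})$. By (13), their covariance is $\rho^{3/2}(\mathsf V+o(1))$. The expressions (8) follow from (13) with $\Psi=K''$ and $\Psi=K'^2$, using
$$
\int|y|^{-1/2}e^{-y^2/2c}\,dy=(2c)^{1/4}\Gamma(\tfrac14)
$$
and its derivative in $c$.

The equation $\nabla M_N(\hat\theta)=0$ then gives
$$
\hat\theta-\theta_*=\rho^{-3/2}(\mathsf J+o_P(1))^{-1}\nabla M_N(\theta_*),
$$
which proves the stated order. The summands are $O(\rho)$, and this is negligible compared with $(N\rho^{3/2})^{1/2}$. The Lindeberg central limit theorem therefore applies. The bias is negligible when $N\rho^{-5/2}\to0$. ∎

The proof also covers a $\theta_*$ that varies with $\rho$ and converges to an interior point of $\Theta$, since the covariance of $\eta$ is continuous in $\theta_*$.

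The same estimates show that $-\rho^{-3/2}\nabla^2M_N(\hat\theta)$ converges to $\mathsf J$. Likewise, $\rho^{-3/2}$ times the empirical second moment of the gradient summands at $\hat\theta$ converges to $\mathsf V$. Asymptotically valid confidence regions can thus be computed from the events alone.

## 4. Results on the achievable precision

We now grant the analyst the full strain data of all $N$ sources and the exact population. Selecting events on their data can only discard information, so the bounds also apply after selection.

### 4.1. Using all the data

**Theorem 2.** *The Fisher information per event on each component of $\theta$ is $O(\rho^{3/2})$, uniformly on $\Theta$. Consequently there is $k>0$ with the following property for large $\rho$. For every component and every estimator, the error on that component is at least $kN^{-1/2}\rho^{-3/4}$ with probability at least $1/4$, for some $\theta\in\Theta$. For $C$ and $\Phi$, this remains true if the sky positions are known.*

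*Proof.* The idea is to compensate a change of calibration by a change of the source. We use the integration by parts familiar from the van Trees inequality [16].

Let $h$ be the signal and $\dot h$ its derivative along a unit vector $(\gamma,t)$ of calibration parameters. Let $p$ be the density of the source parameters, $V$ a vector field on these parameters, and $\operatorname{div}_pV=p^{-1}\operatorname{div}(pV)$.

The integral of $\operatorname{div}(Vp\,e^{-\|d-h\|^2/2})$ vanishes. Adding it to the derivative of the marginal likelihood shows that the score is the conditional mean, given $d$, of
$$
\operatorname{div}_pV+\big(\dot h+V\cdot\nabla h\ \big|\ n\big),
$$
where $(\cdot|\cdot)$ is the noise-weighted inner product. By Jensen's inequality, the information satisfies
$$
\mathcal I\le\mathbb E(\operatorname{div}_pV)^2+\mathbb E\|\dot h+V\cdot\nabla h\|^2. \tag{15}
$$
The fields used below are locally Lipschitz, vanish near their singularities, and have $V\cdot\nabla s$ bounded at fixed $\rho$. The integration by parts is justified by inserting a slowly varying cutoff at large $|s|$ and then removing it.

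Write (2) as $a=\mathsf FA$, with $\det\mathsf F=2i\Delta$. At fixed $\omega$, $\varphi$ and $t_B$, the field
$$
V_0=-t\,\partial_\tau-\mathsf F^{-1}\big[(\gamma a_A,0)^{\mathsf T}-t(\partial_\tau\mathsf F)A\big]\cdot\partial_A
$$
cancels $\dot h$ exactly. Its $A$ component is linear in $A$, with norm $\lesssim|A|/D$, where $D=|\Delta|\sin\vartheta$.

The sky density is uniform in $(\tau,\varphi)$. The density of $A$ is proportional to $|A_1A_2|^{-3/2}q(s)e^{-s}$, with $\sqrt{\rho e^s}=|A_1|^{1/2}+|A_2|^{1/2}$. Hence
$$
|\nabla_A\ln p|+|\nabla_A\ln\mu|\lesssim\frac1{\mu|A|},\qquad |\partial_\tau\ln D|+|\partial_\tau\ln\sin\vartheta|\lesssim\frac1D+\frac1{\sin^2\vartheta}.
$$

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ below $1$ and to $1$ above $2$. Take
$$
V=\chi(\rho D\mu)\,\chi(\rho\sin^2\vartheta)\,V_0 .
$$
On its support, $|\operatorname{div}_pV|\lesssim1/(D\mu)+1/\sin^2\vartheta$. Where the cutoffs differ from one, the uncancelled signal has squared norm $\lesssim\rho^2e^{2s}$. Since $s$ is independent of $(\Omega,\mu)$, equations (15) and (4) give
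$$
\mathcal I\lesssim\mathbb E\min\Big(\rho,\frac1{D\mu}\Big)^2+\mathbb E\min\Big(\rho,\frac1{\sin^2\vartheta}\Big)^2\lesssim\rho^{3/2}\langle D^{-1/2}\rangle+\rho .
$$
The sky average is finite (appendix B). For $t=0$ the field does not move $\Omega$, so the bound also holds when $\Omega$ is known.

Finally we apply Le Cam's two-point argument [17]. For two calibrations a distance $\epsilon$ apart, the total variation distance between the $N$-event laws is at most the $L^2$ distance between their root densities. The latter is at most $\frac12\epsilon\sqrt{N\sup\mathcal I}$. Choose $\epsilon$, of order $N^{-1/2}\rho^{-3/4}$, so that this is at most $1/2$. Any estimator then errs by at least $\epsilon/2$, with probability at least $1/4$, under one of the two calibrations. ∎

### 4.2. Using the SNRs and the time of flight

Call a statistic *phase-blind* if it is unchanged when $d_A$ is multiplied by a constant phase, separately for each event. The fitted SNRs, arrival times and intrinsic parameters are phase-blind. So are the two likelihoods of [10] for events selected on SNR, whatever the binning and the number of injections. Define
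$$
H=\tfrac12\big(|F_B|^2\partial_\varphi|F_A|^2-|F_A|^2\partial_\varphi|F_B|^2\big).
$$

**Theorem 3.** *Suppose that $0<\kappa<1/2$ and $\langle|\Delta|^{-1/2-\kappa}|H|^{-2\kappa}\rangle<\infty$. Then the information per event on $\ln C$ in phase-blind data is $O(\rho^{3/2-\kappa})$. Every phase-blind estimator obeys the lower bound of theorem 2 with the larger error $kN^{-1/2}\rho^{-3/4+\kappa/2}$.*

*The hypothesis holds for some $\kappa>0$ for every detector pair considered here. It holds for all $\kappa<1/2$ if $\Delta$ and $H$ have nonzero gradients on their zero curves and these curves cross transversally.*

*Proof.* Multiply $d_A$ by $e^{i\alpha}$, with $\alpha$ uniform and unobserved. This preserves all phase-blind statistics and adds $\alpha$ to the source parameters. We apply (15) with $\gamma=1$ and $t=0$.

The field $V_0$ then acts only on $A$, with norm $\lesssim|A|/|\Delta|$. For nearly circular signals there is now a second way to cancel $\dot h$, by moving the source around the baseline.

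Suppose that $|\zeta|\le1$; the other helicity is treated in the same way. Use the coordinates $s$, $\psi=\arg A_1$ and $\zeta$ for $A$. Put $f_I=F_I+\zeta\bar F_I$, and let a prime denote $\partial_\varphi$. The field
$$
X=|f_Af_B|^2\Big[\partial_\varphi-\operatorname{Re}\frac{f_B'}{f_B}\,\partial_s-\operatorname{Im}\frac{f_B'}{f_B}\,\partial_\psi-\operatorname{Im}\Big(\frac{f_A'}{f_A}-\frac{f_B'}{f_B}\Big)\partial_\alpha\Big]
$$
has bounded coefficients and bounded $\operatorname{div}_pX$. It preserves $\mu$, the arrival times and the signal in B. It satisfies $X\cdot\nabla h=H_\zeta\dot h$, with
$$
H_\zeta=|f_Af_B|^2\,\partial_\varphi\ln|f_A/f_B|=H+O(\mu).
$$
Fix $c>0$ so small that $\mu\le2cH^2$ implies $\mu\le1/2$ and $|H_\zeta|\ge|H|/2$. In that region, $V_1=-X/H_\zeta$ cancels $\dot h$, and
$$
|\operatorname{div}_pV_1|+|V_1\cdot\nabla\ln H^2|\lesssim H^{-2}.
$$
Take
$$
V=\chi\Big(\frac\mu{cH^2}\Big)\chi(\rho|\Delta|\mu)\,V_0+\Big[1-\chi\Big(\frac\mu{cH^2}\Big)\Big]\chi(\rho H^2)\,V_1 .
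$$
As before, (15) gives
$$
\mathcal I\lesssim\mathbb E\Big[\mathbf 1_{\mu\ge cH^2}\min\Big(\rho,\frac1{|\Delta|\mu}\Big)^2+\mathbf 1_{\mu\le2cH^2}\min\Big(\rho,\frac1{H^2}\Big)^2\Big].
$$
The density of $\mu$ is at most $\mu^{-1/2}$. At fixed $\Omega$, the first term is therefore bounded by a constant times
$$
\min\big(\rho^{3/2}|\Delta|^{-1/2},\ \Delta^{-2}|H|^{-3}\big)\le\rho^{3/2-\kappa}|\Delta|^{-1/2-\kappa}|H|^{-2\kappa}.
$$
The second term is bounded by a constant times
$$
|H|\min(\rho,H^{-2})^2\le\rho^{3/2-\kappa}|H|^{-2\kappa}.
$$
Since $|\Delta|\le1$, averaging over the sky proves the information bound. The two-point argument gives the bound on the error, and appendix B proves the statements about $\kappa$. ∎

### 4.3. Comparison of the methods

The table collects the results for $\rho^{1/2}\ln\rho\ll N\ll\rho^{5/2}$.

| Analysis | Parameters | Order of the error |
|---|---|---|
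| Mean time of flight [10] | timing | $N^{-1/2}$ |
| Any phase-blind method, including [10] | amplitude | at least $N^{-1/2}\rho^{-3/4+\kappa/2}$ |
| Closure estimator (6) | amplitude, phase, timing | $N^{-1/2}\rho^{-3/4}$ |
| Any analysis of the two strain series | each of the three | at least $N^{-1/2}\rho^{-3/4}$ |

The closure estimator attains the optimal order without knowing the mass or distance distribution. Its amplitude variance is smaller than the worst-case variance of any phase-blind method by a factor of order at least $\rho^\kappa$. Under the transversality condition, $\kappa$ can be arbitrarily close to $1/2$. We have not checked that condition for the existing sites, but a positive $\kappa$ does not require it.

Bayesian analyses with isotropic priors [4–7] contain the closure information implicitly. Within our signal model, they too are subject to theorem 2. In particular, the information per event proportional to $\rho^2$ used in the forecast of [4] cannot persist at high SNR for these three parameters and two detectors.

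## 5. Conclusion

Two separated detectors can be cross-calibrated in amplitude, phase and timing from the events alone, through the closure relation (3). For loud events the error is of order $N^{-1/2}\rho^{-3/4}$. This order is optimal, and it cannot be reached with SNR ratios and times of flight. In this regime, making the signals ten times louder divides the number of events needed for a given precision by $10^{3/2}\simeq32$.

The gain is asymptotic in SNR, and we have analysed neither real nor simulated data. We do not replace the O3 values of [10], where there is little room for improvement on the amplitude. Even co-located, aligned detectors with SNR 10 each would give only $\sqrt2/(10\sqrt{32})=2.5\%$ from 32 events. The method is aimed at the louder catalogues of future detectors.

For $N\gtrsim\rho^{5/2}$, our $O(\rho^{-2})$ bound on the bias is no longer negligible, and a correction from injections may be needed. Higher harmonics, precession and the finite-arm response are outside the model. When accurately modelled, they can supply information that theorem 2 does not count. The closure relation itself holds for any waveform of a single helicity in the long-wavelength limit, which makes such extensions a natural next step.

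## Appendix A. Measurement errors

We assume that the data consist of finitely many Fourier coefficients. The intrinsic parameters, the arrival times within the analysed segment and the noise spectra range over compact sets, and the true fitted parameters stay away from the boundary. The waveform has nonzero norm in each detector.

The map from the fitted parameters to the pair of signals is assumed to be a smooth embedding wherever both amplitudes are nonzero. This is the usual requirement of an identifiable template family with a nonsingular Fisher matrix.

The best fit $\hat h$ satisfies $\|\hat h-h\|\le2\|n\|$. Suppose that $\mathcal N\le\rho^{1/4}$ and that $\rho$ is large. If either the fitted or the true values of $(b,\operatorname{Re}\ell)$ lie in a given bounded set, both then lie in a fixed larger one. This is the only situation in which (5) is used.

In that situation, $\hat h/\rho$ is the nearest-point projection of $h/\rho+n/\rho$ onto a fixed smooth manifold, near a compact part of it. The projection is smooth in a tubular neighbourhood. Its Taylor expansion gives (5), with $\eta$ linear in $n$.

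A time shift or a constant phase rotation of one detector's data preserves the law of stationary noise. The covariance of $\eta$ is therefore independent of the arrival times and of the overall phase. It depends only on $(\omega,b,\ell)$ and, continuously, on $\theta_*$.

## Appendix B. Sky averages

We have $\Delta=|F_B|^2\operatorname{Im}w_0=-|F_A|^2\operatorname{Im}(1/w_0)$, and $F_A$ and $F_B$ never vanish together. At a zero of $\Delta$, $w_0$ is therefore real or infinite. It takes the same value at the antipode, with the same multiplicity $j$. Since its degree is four, $j\le2$.

In a local conformal coordinate $y$, $|\Delta|$ is then comparable to $|\operatorname{Im}y^j|$. It follows that $\langle|\Delta|^{-p}\rangle<\infty$ for every $p<1$. At a pole of the baseline axis, $\sin\vartheta$ is comparable to $|y|$, and $|y\operatorname{Im}y^j|^{-1/2}$ is integrable in the plane near $y=0$. Hence $\langle D^{-1/2}\rangle<\infty$.

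The function $H=|F_AF_B|^2\operatorname{Re}(izw_0'/w_0)$ is a polynomial in the components of $\Omega$. It is not identically zero, because $zw_0'/w_0$ is not constant. In each of two stereographic discs covering the sky, it is a polynomial divided by a positive smooth function.

For a nonzero real polynomial of degree $d$ on a disc, the area where its modulus is below $\epsilon$ is $O(\epsilon^{1/d})$ [18]. Some negative power of $|H|$ is thus integrable. Hölder's inequality then gives $\langle|\Delta|^{-1/2-\kappa}|H|^{-2\kappa}\rangle<\infty$ for small $\kappa>0$.

Under the transversality condition, $\Delta$ and $H$ can be used as local coordinates on their respective zero curves, and jointly at the crossings. The average is then finite for all $\kappa<1/2$.

## Appendix C. Fraction of nearly circular events

For sources uniform in Euclidean volume, the detected number is weighted by the cube of the optimal network SNR. By symmetry we may take $c=\cos^2(\iota/2)\in[\frac12,1]$, so that $\mu=(1-c)^2/c^2$.

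At fixed $\Omega$ and $\omega$, the squared SNR is proportional to $c^4(1+\mu^2+2e\mu\cos\alpha)$, where $0\le e\le1$ and $\alpha$ is uniform. By Jensen's inequality, the mean of its $3/2$ power lies between $c^6$ and
$$
c^6(1+4\mu^2+\mu^4)^{3/4}\le c^6+\tfrac{15}4c^2(1-c)^4 .
$$
The integral of this upper bound over $[\frac12,1]$ is less than $0.15$. The condition $\mu\le\epsilon$ is equivalent to $c\ge(1+\sqrt\epsilon)^{-1}$. The detected fraction with $\mu\le\epsilon$ is therefore at least
$$
\big[1-(1+\sqrt\epsilon)^{-7}\big]/1.05,
$$
which exceeds $0.81$ for $\epsilon=0.1$ and $0.46$ for $\epsilon=0.01$.

## References

[1] Sun L et al 2020 *Class. Quantum Grav.* **37** 225008

[2] Acernese F et al 2022 *Class. Quantum Grav.* **39** 045006

[3] Pitkin M, Messenger C and Wright L 2016 *Phys. Rev. D* **93** 062002

[4] Essick R and Holz D E 2019 *Class. Quantum Grav.* **36** 125002

[5] Payne E, Talbot C, Lasky P D, Thrane E and Kissel J S 2020 arXiv:2009.10193

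[6] Vitale S et al 2021 *Phys. Rev. D* **103** 063016

[7] LIGO Scientific, Virgo and KAGRA Collaborations 2026 arXiv:2605.11703

[8] Schutz B F and Sathyaprakash B S 2020 arXiv:2009.10212

[9] Wong I C F et al 2025 arXiv:2510.06327

[10] Alléné C et al 2022 arXiv:2204.00337

[11] Branchesi M et al 2023 arXiv:2303.15923

[12] Fairhurst S 2017 arXiv:1712.04724

[13] Whelan J T, Prix R, Cutler C J and Willis J L 2013 arXiv:1311.0065

[14] Nitz A H et al 2017 arXiv:1705.01513

[15] Ibragimov I A and Has'minskii R Z 1981 *Statistical Estimation: Asymptotic Theory* (Springer)

[16] Gill R D and Levit B Y 1995 *Bernoulli* **1** 59

[17] Tsybakov A B 2009 *Introduction to Nonparametric Estimation* (Springer) chapter 2

[18] Carbery A and Wright J 2001 *Math. Res. Lett.* **8** 233
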